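\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{question}{Question}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\TD}{{\rm TD}}
\newcommand{\PSL}{{\rm PSL}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\AGL}{{\rm AGL}}
\newcommand{\Alt}{{\rm Alt}}

\begin{document}

\title[Block-transitive transversal designs and G-loops]{Analysing block-transitive transversal designs: the orders of G-loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

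\begin{abstract}
We give methods for controlling the normal subgroups of a block-transitive group of a transversal design, and use them to determine the orders of the non-associative G-loops, a problem going back to R.~L.~Wilson in 1975. Such a loop of order $n$ exists if and only if $n\ne4$ and $\gcd(n,\varphi(n))>1$. More generally, when $\gcd(n,\varphi(n))=1$, every block-transitive transversal design of index one with classes of size $n$ is linear over $\Z_n$.
\end{abstract}
\maketitle

\section{Introduction}

Let $2\leq t<k$ and $n\geq2$. A \emph{transversal design} $\TD_t(k,n)$ has $k$ disjoint \emph{classes} of $n$ \emph{points} each, and a set $\B$ of \emph{blocks}. Every block has one point in each class, and any $t$ points from distinct classes lie in exactly one block. Written as $k$-tuples, the $n^t$ blocks form an MDS code. An \emph{autotopism} is a permutation of the points which preserves $\B$ and each class, and we call the design \emph{block-transitive} if its autotopism group is transitive on $\B$.

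A $\TD_2(3,n)$ is a Latin square, the classes being its rows, columns and symbols. In particular a \emph{loop} $L$, that is, a quasigroup with an identity, gives such a design, with blocks $(x,y,xy)$. Two loops are \emph{isotopic} if their multiplication tables differ by a relabelling of rows, columns and symbols, and $L$ is a \emph{G-loop} if every loop isotopic to $L$ is isomorphic to $L$. This happens exactly when the design of $L$ is block-transitive (Lemma~\ref{l:loop}). All groups are G-loops, and Wilson~\cite{W2} asked for which orders there are others. The answer was known to be negative for primes~\cite{W1} and for some orders $3q$ with $q$ prime~\cite{Ku}. We answer the question for every order. Here $\varphi$ is Euler's function.

\begin{theorem}\label{t:loops}
There is a non-associative G-loop of order $n$ if and only if $n\neq4$ and $\gcd(n,\varphi(n))>1$. If $\gcd(n,\varphi(n))=1$, then every G-loop of order $n$ is a cyclic group.
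\end{theorem}

An integer $n$ with $\gcd(n,\varphi(n))=1$ is called \emph{cyclic}, because these are the orders for which all groups are cyclic. Equivalently, $n$ is squarefree and has no prime divisors $p,q$ with $p\mid q-1$. A cyclic number greater than $2$ is odd. The new part of Theorem~\ref{t:loops} is its second sentence, which is the case $(t,k)=(2,3)$ of part (b) of the next result.

\begin{theorem}\label{t:designs}
Let $G$ be a block-transitive group of autotopisms of a $\TD_t(k,n)$.
\begin{enumerate}[(a)]
\item If $n$ is odd and squarefree, then $G$ is soluble.
\item If $n$ is cyclic, then the classes can be identified with $\Z_n$ so that $\B$ is a subgroup of $\Z_n^k$. When $k=t+1$, this subgroup may be taken to consist of the tuples with sum $0$.
\end{enumerate}
\end{theorem}

A set of $s$ mutually orthogonal Latin squares of order $n$ is a $\TD_2(s+2,n)$, and we obtain a sharp bound on $s$ in the block-transitive case.

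\begin{corollary}\label{c:mols}
Let $n>1$ be cyclic, with least prime divisor $p$. The largest size of a block-transitive set of mutually orthogonal Latin squares of order $n$ is $p-1$.
\end{corollary}

Subsection~\ref{s:survey} describes the earlier work and fixes our notation.

\subsection{Survey and parameters}\label{s:survey}

Loops isomorphic to all their loop isotopes are discussed in Bruck's book~\cite[Chapter III]{Br}. In 1974 Wilson~\cite{W1} proved that a G-loop of prime order is a group. In 1975 he constructed non-associative G-loops of all even orders greater than $5$, and raised the question of the other composite orders~\cite{W2}. Examples of odd order came from the conjugacy closed loops of Goodaire and Robinson~\cite{GR}. These constructions led to examples whenever $n>5$ is not cyclic; see~\cite{Ku} for an account.

In 1999 Kunen~\cite{Ku} used permutation groups to study the cyclic orders $pq$ with $p<q$ prime. He settled the case $p=3$, proving that a G-loop of order $3q$ is a group if $q>3$ and $3\nmid q-1$. We know of no other composite cyclic order for which the question had been decided, the smallest remaining one being $35$. The block-transitive designs $\TD_t(t+1,n)$ with $t$ arbitrary are the isotopically transitive Latin hypercubes of Krotov and Potapov~\cite{KP}. They showed that the number of examples grows rapidly with $t$ if $n>2$ is even or divisible by a square. By contrast, Theorem~\ref{t:designs} says that for cyclic $n$ there is just one example for each $t$.

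Our strategy has parallels with the analysis by Devillers and Praeger~\cite{DP} of flag-transitive, point-imprimitive $2$-designs. They use the fact that a Sylow $p$-subgroup fixes a block when $p$ does not divide the number of blocks \cite[Proposition 2.2]{DP}, and test the resulting orbit conditions against lists of primitive groups. They then show that the pointwise stabilisers of the classes in a normal subgroup coincide, and pass to a centraliser \cite[Lemmas 3.7 and 3.8]{DP}. We first test a parity condition on orbits against such a list, to prove that $G$ is soluble. In a second step we show that each normal $q$-subgroup of a suitable Hall subgroup has the same stabiliser at all points of a class, and is central.

An autotopism fixing $t$ classes pointwise fixes every block, and is therefore trivial. So if all but $t+1$ classes are deleted, a block-transitive group remains faithful and block-transitive. It is thus enough to study groups in the following setting.

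\begin{hypothesis}\label{h}
\begin{enumerate}[(a)]
\item $\D$ is a $\TD_t(t+1,n)$, where $t,n\geq2$, with classes $\Delta_0,\dots,\Delta_t$ and block set $\B$.
\item $G$ is a group of autotopisms of $\D$ which is transitive on $\B$.
\end{enumerate}
\end{hypothesis}

Section~\ref{s:methods} contains general restrictions on $G$, and examples for the non-cyclic orders. In Section~\ref{s:ruleout} we exclude the non-abelian simple groups and deduce the theorems. The classification of finite simple groups enters through Theorem~\ref{t:list}.

\section{General methods}\label{s:methods}

We first recall the known link between loops and designs (see \cite{KP,Ku}).

\begin{lemma}\label{l:loop}
A finite loop $L$ is a G-loop if and only if its design is block-transitive.
\end{lemma}

\begin{proof}
For $a,b\in L$, let $L_{a,b}$ be the set $L$ with the product $x\circ y=(x/b)(a\backslash y)$. This is a loop with identity $ab$, and up to isomorphism the loops isotopic to $L$ are the $L_{a,b}$, by \cite[Chapter III]{Br}.

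If $\gamma:L\to L_{a,b}$ is an isomorphism, put $\alpha(x)=\gamma(x)/b$ and $\beta(y)=a\backslash\gamma(y)$. Then $(\alpha,\beta,\gamma)$ is an autotopism taking $(1,1,1)$ to $(a,b,ab)$. Conversely, any autotopism $(\alpha,\beta,\gamma)$ with this property satisfies $\gamma(x)=\alpha(x)b$ and $\gamma(y)=a\beta(y)$, so $\gamma$ is an isomorphism $L\to L_{a,b}$.
\end{proof}

The orbits of a normal subgroup of a transitive group have equal length. By induction we get the following fact, valid for any finite group $H$ acting on a set containing $\omega$:
\begin{equation}\label{e:sub}
\text{if $U$ is subnormal in $H$, then $|\omega^U|$ divides $|\omega^H|$.}
\end{equation}

\begin{lemma}\label{l:basic}
Assume Hypothesis~\ref{h}, and let $i\ne j$.
\begin{enumerate}[(a)]
\item $G$ is transitive on $\Delta_i\times\Delta_j$.
\item If $P\leq G$ fixes pointwise every class other than $\Delta_i$ and $\Delta_j$, then $|P|$ divides $n$.
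\end{enumerate}
\end{lemma}

\begin{proof}
Since $t\geq2$, every pair in $\Delta_i\times\Delta_j$ lies in a block. This gives (a).

For (b), suppose that $g\in P$ fixes $\delta\in\Delta_i$. Then $g$ fixes $t$ points of each block containing $\delta$, so it fixes all these blocks. They cover $\Delta_j$, so $g$ fixes $t$ classes pointwise, and $g=1$. Thus $P$ is semiregular on $\Delta_i$.
\end{proof}

\begin{lemma}\label{l:sol}
Let $M$ be a permutation group of squarefree degree with a soluble transitive normal subgroup $N$. Then $M$ is soluble.
\end{lemma}

\begin{proof}
We use induction on the degree, which we may assume exceeds $1$. Let $E$ be a minimal normal subgroup of $M$ contained in $N$. It is an elementary abelian $p$-group, and its orbits have length $p$ because the degree is squarefree. Let $K$ be the kernel of the action of $M$ on the set of $E$-orbits. On each $E$-orbit, $K$ normalises a regular group of order $p$, and so induces a subgroup of $\AGL_1(p)$. Hence $K$ is soluble. By induction, so is $M/K$.
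\end{proof}

We now restrict the insoluble groups $G$. When $n$ is odd, every block stabiliser contains a Sylow $2$-subgroup, and this property passes to a simple section.

\begin{proposition}\label{p:triple}
Assume Hypothesis~\ref{h}, with $n$ odd and squarefree and $G$ insoluble. Then there is a non-abelian simple group $T$ with maximal subgroups $X_1,X_2,X_3$ such that
\begin{equation}\label{e:triple}
\text{each $|T:X_i|$ divides $n$, and $|T:X_i\cap X_j^g|$ is odd for all $i\neq j$ and all $g\in T$.}
\end{equation}
\end{proposition}

\begin{proof}
Let $N$ be the largest soluble normal subgroup of $G$, let $M/N$ be a minimal normal subgroup of $G/N$, and let $T$ be a simple direct factor of $M/N$. Then $T$ is non-abelian and is subnormal in $G/N$. Write $\Sigma_i$ for the set of $N$-orbits in $\Delta_i$. Both $|\Sigma_i|$ and the length of these orbits divide $n$.

We claim that $M$ acts nontrivially on at least three of the sets $\Sigma_i$. If $M$ is trivial on $\Sigma_i$, then by Lemma~\ref{l:sol} it induces a soluble group on each $N$-orbit in $\Delta_i$, and hence on $\Delta_i$. So if the claim fails, the last term $P$ of the derived series of $M$ fixes pointwise all classes but at most two. By Lemma~\ref{l:basic}(b), $|P|$ is squarefree, so $P$ is soluble. As $P$ is perfect, $P=1$. Then $M$ is soluble, a contradiction.

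Renumber the classes so that $M$ is nontrivial on $\Sigma_0,\Sigma_1,\Sigma_2$. By minimality, $M/N$ is faithful on each of these sets. For $i=1,2,3$ we may therefore choose $\sigma_i\in\Sigma_{i-1}$ not fixed by $T$, and a maximal subgroup $X_i$ of $T$ containing $T_{\sigma_i}$. By \eqref{e:sub}, $|T:T_{\sigma_i}|$ divides $n$.

For $i\ne j$ and $g\in T$, the group $X_i\cap X_j^g$ contains the stabiliser in $T$ of $(\sigma_i,\sigma_j^g)$. By Lemma~\ref{l:basic}(a), $G/N$ is transitive on $\Sigma_{i-1}\times\Sigma_{j-1}$, a set of odd size. So this stabiliser has odd index in $T$, again by \eqref{e:sub}.
\end{proof}

Our restriction on soluble groups concerns $O_q(G)$, the largest normal $q$-subgroup of $G$.

\begin{proposition}\label{p:central}
Assume Hypothesis~\ref{h}, and let $q$ be a prime such that
\[
\text{(a)\ \ $q^2$ does not divide $n$,\qquad (b)\ \ $\gcd(|G|,q-1)=1$.}
\]
Then $O_q(G)$ lies in the centre of $G$.
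\end{proposition}

\begin{proof}
Let $V=O_q(G)$. By (a), the $V$-orbits in a given class all have length $1$ or all have length $q$. Hence $V$ is elementary abelian. We regard it as a vector space over $\F_q$, and let $G$ act on the dual space $V^*$ through its conjugation action on $V$.

Choose a point $\delta$ in each class, and a linear form $\alpha_\delta\in V^*$ with kernel $V_\delta$; the form is zero if $V$ fixes $\delta$. The stabiliser $G_\delta$ normalises $V_\delta$, so it preserves the span of $\alpha_\delta$. By (b), it fixes $\alpha_\delta$. We may therefore define $\alpha_{\delta^g}=(\alpha_\delta)^g$ for $g\in G$. In this way every point $\delta$ receives a form $\alpha_\delta$ with kernel $V_\delta$, and the assignment is $G$-equivariant. As $V$ acts trivially on $V^*$, it is constant on $V$-orbits.

We shall prove that the assignment is constant on each class. This suffices: each $\alpha_\delta$ is then fixed by $G$, and these forms span $V^*$ because $V$ is faithful on points, so $G$ centralises $V$.

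For a block $(\delta_0,\dots,\delta_t)$, consider the space of relations
\[
\Lambda=\Big\{\lambda\in\F_q^{t+1}\ \Big|\ \sum_{j=0}^t\lambda_j\alpha_{\delta_j}=0\Big\}.
\]
By block-transitivity, $\Lambda$ is the same for all blocks. Fix an index $i$. An element of $V$ fixing $\delta_j$ for every $j\ne i$ also fixes $\delta_i$. So $\alpha_{\delta_i}$ is a linear combination of the other $\alpha_{\delta_j}$, and there is $\lambda\in\Lambda$ with $\lambda_i\neq0$.

\smallskip
\emph{Case 1: we can choose $\lambda\in\Lambda$ with $\lambda_i\ne0$ and $\lambda_j=0$ for some $j$.}
Given $\delta,\delta'\in\Delta_i$, there are blocks through $\delta$ and through $\delta'$ which agree outside $\Delta_i\cup\Delta_j$. Subtracting the relations for these two blocks gives $\lambda_i(\alpha_\delta-\alpha_{\delta'})=0$, so $\alpha_\delta=\alpha_{\delta'}$.

\smallskip
\emph{Case 2: there is no such choice.}
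Then $\lambda$ has no zero entry. Moreover $\lambda$ spans $\Lambda$. Otherwise there would be $\mu\in\Lambda$ with $\mu_i=0$ and some $\mu_j\ne0$, and $\lambda-(\lambda_j/\mu_j)\mu$ would put us in Case 1. It follows that the forms of any $t$ points from distinct classes are linearly independent. In particular, $V$ has $n/q$ orbits of length $q$ in each class.

Choose indices $j,h$ so that $i,j,h$ are distinct. Fix one point $\delta_l$ in each of the other $t-2$ classes $\Delta_l$, and put $\beta=\sum_l\lambda_l\alpha_{\delta_l}$. Now let $\delta\in\Delta_i$. The $n$ blocks containing $\delta$ and all the $\delta_l$ define a bijection $\theta:\Delta_j\to\Delta_h$, and
\begin{equation}\label{e:rel}
\lambda_i\alpha_\delta+\beta+\lambda_j\alpha_\varepsilon+\lambda_h\alpha_{\theta(\varepsilon)}=0\qquad\text{for all }\varepsilon\in\Delta_j.
\end{equation}
Let $W$ be the subgroup of $V$ fixing $\delta$ and all the $\delta_l$. It permutes these $n$ blocks, so it commutes with $\theta$. By linear independence, $W$ fixes no point of $\Delta_j\cup\Delta_h$. Thus $W$ has the same orbits as $V$ in these two classes, and $\theta$ induces a bijection from the $V$-orbits in $\Delta_j$ to those in $\Delta_h$.

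Let $s_j$ be the sum of the forms $\alpha_\varepsilon$ over a set of representatives $\varepsilon$ of the $V$-orbits in $\Delta_j$, and define $s_h$ similarly. These sums do not depend on the representatives. Summing \eqref{e:rel} over such a set in $\Delta_j$ gives
\[
\frac nq\,(\lambda_i\alpha_\delta+\beta)+\lambda_js_j+\lambda_hs_h=0.
\]
None of $\beta,s_j,s_h$ depends on $\delta$, and $n/q$ is nonzero in $\F_q$ by (a). Hence $\alpha_\delta$ is the same for all $\delta\in\Delta_i$.
\end{proof}

We end this section with the existence half of Theorem~\ref{t:loops}. It is not new, and the loops below are of familiar types (compare \cite{GR,KP,W2}). We verify it for completeness.

\begin{proposition}\label{p:exist}
If $n\ne4$ and $n$ is not cyclic, then there is a non-associative G-loop of order $n$.
\end{proposition}

\begin{proof}
By Lemma~\ref{l:loop} we need a non-associative loop with a block-transitive design. We specify an autotopism by giving the image of a triple $((i,x),(j,y),(h,z))$.

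Suppose first that $n=2c$, so $c\geq3$. On $\{0,1\}\times\Z_c$ define a loop by
\[
(i,x)(j,y)=\big(i+j\bmod 2,\ (-1)^jx+y+ij\big).
\]
For $e=(1,0)$ we have $(ee)e=(1,-1)\ne(1,1)=e(ee)$. The following are autotopisms, for all $a,b\in\Z_c$:
\begin{gather*}
\big((i,x+a),\ (j,y+b-(-1)^ja),\ (h,z+b)\big),\\
\big((1-i,-x),\ (j,-y-j),\ (1-h,-z)\big),\qquad
\big((i,i-x),\ (1-j,y),\ (1-h,z)\big).
\end{gather*}
The first family is transitive on the blocks with given $(i,j)$, and the other two maps change $i$ and $j$ independently. So the design is block-transitive.

Now let $n$ be odd. Then $pq$ divides $n$ for some odd primes $p,q$ with $p=q$ or $p\mid q-1$. Taking a direct product with a cyclic group preserves block-transitivity and non-associativity, so we may assume that $n=pq$. Define $f:\Z_p\times\Z_p\to\Z_q$ by $f(i,j)=i^2j$ if $p=q$. Otherwise let $f(i,j)=(\zeta^i-1)(\zeta^{-j}-1)$, where $\zeta\in\Z_q$ has multiplicative order $p$. Then
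\[
(i,x)(j,y)=(i+j,\ x+y+f(i,j))
\]
defines a loop on $\Z_p\times\Z_q$. The difference $f(2,1)-f(1,2)$ equals $2$ or $(\zeta-1)(\zeta^{-1}-1)(\zeta-\zeta^{-1})$ respectively. It is nonzero, so $(ee)e\ne e(ee)$ for $e=(1,0)$.

For $a,b\in\Z_p$ there are functions $u,v,w:\Z_p\to\Z_q$ and a unit $\kappa$ such that
\[
f(i+a,j+b)=\kappa f(i,j)+u(i)+v(j)+w(i+j).
\]
Indeed, if $p=q$ we take $\kappa=1$ and use $2ij=(i+j)^2-i^2-j^2$, and otherwise we take $\kappa=\zeta^{a-b}$. Hence
\[
\big((i+a,\kappa x-u(i)),\ (j+b,\kappa y-v(j)),\ (h+a+b,\kappa z+w(h))\big)
\]
is an autotopism. We also obtain autotopisms by adding constants to $x$ and $y$, and their sum to $z$. Together these generate a block-transitive group.
\end{proof}

\section{Ruling out non-linear designs with $n$ cyclic}\label{s:ruleout}

The main task in this section is to show that \eqref{e:triple} cannot hold when $n$ is odd and squarefree. We need the following special case of the classification of primitive groups of squarefree degree by Li and Seress~\cite{LiS}.

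\begin{theorem}[\cite{LiS}]\label{t:list}
Let $T$ be a non-abelian finite simple group with a maximal subgroup of odd squarefree index. Then $T$ appears in a Line of Table~\ref{t:cases}, and every maximal subgroup $X$ of $T$ of odd squarefree index is of a type listed in that Line.
\end{theorem}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|c|l|p{6.7cm}|l|}
\hline
Line&$T$&$X$&Result\\
\hline
1&Lie type, characteristic $2$&parabolic&Lemma~\ref{l:easy}\\
2&$M_{22}$&$2^4{:}A_6$,\ \ $2^4{:}S_5$&Lemma~\ref{l:easy}\\
3&$M_{24}$&$2^4{:}A_8$,\ \ $2^6{:}3.S_6$,\ \ $2^6{:}(\PSL_3(2)\times S_3)$&Lemma~\ref{l:easy}\\
4&$J_1$&$2^3{:}7{:}3$,\ \ $2\times A_5$&Lemma~\ref{l:easy}\\
5&$M_{11}$&$M_{10}$,\ \ $M_9{:}2$,\ \ $2.S_4$&Lemma~\ref{l:easy}\\
6&$M_{23}$&$M_{22}$,\ \ $\PSL_3(4){:}2$,\ \ $2^4{:}A_7$,\newline $2^4{:}(3\times A_5){:}2$&Lemma~\ref{l:easy}\\
7&$\PSL_2(q)$, $q$ odd&dihedral, $A_4$, $S_4$, $A_5$, $\PGL_2(\sqrt q)$&Lemma~\ref{l:easy}\\
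8&$\PSL_d(q)$, $d\geq3$, $q$ odd&stabiliser of a subspace&Lemma~\ref{l:subspace}\\
9&$A_d$, $d\geq5$&stabiliser of a subset, or of a partition into equal parts; $\PSL_3(2)$ if $d=7$; $\AGL_3(2)$ if $d=8$&Lemma~\ref{l:alt}\\
\hline
\end{tabular}
\medskip
\caption{Possible maximal subgroups of odd squarefree index}\label{t:cases}
\end{table}

\begin{remark}
{\rm Table~\ref{t:cases} can also be checked against the classification of primitive groups of odd degree~\cite{Ka,LS}, with~\cite{Atlas} for the sporadic groups. For groups of Lie type in odd characteristic $r$, each subgroup in that classification which is absent from Lines 7 and 8 has index divisible by $r^2$, apart from parabolic subgroups of $E_6(q)$, whose indices are divisible by $(q^2+q+1)^2$. No machine computation is used below.}
\end{remark}

In the next four lemmas we suppose that $n$ is odd and squarefree, and that $T$ is a non-abelian simple group with maximal subgroups $X_1,X_2,X_3$ satisfying \eqref{e:triple}. We write $T/Y$ for the set of right cosets of a subgroup $Y$.

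\begin{lemma}\label{l:odd}
Let $X=X_i$ and $Y=X_j$, where $i\ne j$. Then
\begin{enumerate}[(a)]
\item every subnormal subgroup of $X$ has only orbits of odd length in $T/Y$;
\item $O_2(X)=1$;
\item $X$ and $Y$ are not conjugate in $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $X$-orbit of $Yg$ has length $|X:X\cap Y^g|$, which is odd by \eqref{e:triple}. So (a) follows from \eqref{e:sub}. In particular $O_2(X)$ acts trivially on $T/Y$. As $T$ is simple, this gives (b).

If $X$ and $Y$ are conjugate, then by (a) all subdegrees of $T$ on $T/X$ are odd. Take an involution $s\in T$ and a point $\omega\in T/X$ moved by $s$. The $T$-orbit of $(\omega,\omega^s)$ is the arc set of an undirected regular graph, whose valency is a subdegree. This graph has odd valency and an odd number of vertices, which is impossible.
\end{proof}

This already disposes of seven Lines.

\begin{lemma}\label{l:easy}
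The group $T$ is not in any of Lines 1--7 of Table~\ref{t:cases}.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:odd}, $T$ has at least three conjugacy classes of maximal subgroups $X$ of odd squarefree index with $O_2(X)=1$. In Lines 1--4 there are none, and in each of Lines 5 and 6 there are two (see~\cite{Atlas}).

In Line 7, a dihedral subgroup of odd index has order divisible by $4$, so it has a nontrivial normal $2$-subgroup. So do $A_4$ and $S_4$. If $q$ is not a square, only $A_5$ remains. If $q$ is a square, then $8$ divides $|T|$, so $A_5$ has even index and only $\PGL_2(\sqrt q)$ remains. By Dickson's description of the subgroups of $\PSL_2(q)$ \cite[Chapter XII]{Di}, each of these two types forms at most two conjugacy classes.
\end{proof}

A single parity argument handles Line 8 and part of Line 9.

\begin{lemma}\label{l:subspace}
The group $T$ is not in Line 8 of Table~\ref{t:cases}. If $T=A_d$, then at most one of $X_1,X_2,X_3$ is the stabiliser of a subset.
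\end{lemma}

\begin{proof}
Suppose that two of the $X_i$ are stabilisers of subspaces of dimensions $u$ and $w$, or of subsets of sizes $u$ and $w$, where $1\leq u\leq w\leq d-1$. For $e\in\{u,u-1\}$, let $\Omega_e$ be the set of pairs of such subspaces or subsets whose intersection has dimension or size $e$.

Each $\Omega_e$ is non-empty and is a single $T$-orbit. For subspaces, this follows by choosing a basis adapted to the pair and rescaling a basis vector to adjust the determinant. For subsets, it holds because $d\geq5$, so the stabiliser in $S_d$ of a pair contains a transposition. By \eqref{e:triple}, both $|\Omega_u|$ and $|\Omega_{u-1}|$ are odd.

For subsets, $|\Omega_e|$ is the multinomial coefficient with parts $e$, $u-e$, $w-e$, $d-u-w+e$. For subspaces it is $q^{(u-e)(w-e)}$ times the Gaussian multinomial coefficient with these parts. This is an integer polynomial in $q$, and as $q$ is odd it has the same parity as its value at $q=1$. Thus in both cases
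\[
\binom{d}{u,\ 0,\ w-u,\ d-w}\qquad\text{and}\qquad\binom{d}{u-1,\ 1,\ w-u+1,\ d-w-1}
\]
are odd. However, among $u$, $w-u$, $d-w$ either two are odd or two are even, so one of these two coefficients has two odd parts $a,b$. It is then divisible by the even number $\binom{a+b}{a}$, a contradiction.
\end{proof}

\begin{lemma}\label{l:alt}
The group $T$ is not in Line 9 of Table~\ref{t:cases}.
\end{lemma}

\begin{proof}
Let $T=A_d$. By Lemma~\ref{l:odd}(b), none of the $X_i$ is $\AGL_3(2)$.

Suppose that some $X_i$, say $X$, is the stabiliser of a partition into $b\geq2$ parts of size $a\geq2$, and choose it with $a$ least. The index
\[
|T:X|=\prod_{l=2}^b\binom{la-1}{a-1}
\]
is odd, so $\binom{2a-1}{a-1}=\frac12\binom{2a}{a}$ is odd, and hence $a$ is a power of $2$. As $O_2(X)=1$, we have $a\geq4$. Let $Y$ be another of the $X_i$. Since $d$ is even, $Y$ is the stabiliser of a subset, or of a partition with parts of size at least $a$.

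Let $\Gamma$ be a part of the partition stabilised by $X$. Then $\Alt(\Gamma)$ is subnormal in $X$. By Lemma~\ref{l:odd}(a), $\Alt(\Gamma)\cap Y^g$ has odd index in $\Alt(\Gamma)$ for every $g\in T$. As $|\Gamma|$ is a power of $2$, this subgroup is transitive on $\Gamma$.

If $Y$ stabilises a subset, choose $g$ so that the subset stabilised by $Y^g$ contains some but not all points of $\Gamma$. If $Y$ stabilises a partition, choose $g$ so that two parts of the partition stabilised by $Y^g$ meet $\Gamma$ in $1$ and $a-1$ points. In either case $\Alt(\Gamma)\cap Y^g$ is intransitive on $\Gamma$, a contradiction.

So none of the $X_i$ is a partition stabiliser. By Lemma~\ref{l:subspace}, $d=7$ and two of the $X_i$, say $X$ and $Y$, are isomorphic to $\PSL_3(2)$. The subgroups of odd index in $X$ have index $1$, $7$ or $21$, while $|T/Y|=15$. By Lemma~\ref{l:odd}(a), $X$ therefore fixes a point of $T/Y$. Then $X$ is conjugate to $Y$, contrary to Lemma~\ref{l:odd}(c).
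\end{proof}

With every Line excluded, we can prove the results stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{t:designs}]
As explained in Subsection~\ref{s:survey}, $G$ acts faithfully on the first $t+1$ classes, and this action satisfies Hypothesis~\ref{h}. Part (a) follows from Proposition~\ref{p:triple}, Theorem~\ref{t:list} and Lemmas~\ref{l:easy}--\ref{l:alt}.

Now let $n$ be cyclic. If $n=2$ then $G$ is a $2$-group, and otherwise (a) applies, so $G$ is soluble. Let $H$ be a Hall subgroup of $G$ for the set of primes dividing $n$. Its index is coprime to $|\B|=n^t$, so $H$ is block-transitive. For each prime $q$ dividing $|H|$ we have $q^2\nmid n$, and $\gcd(|H|,q-1)=1$ because $q-1$ divides $\varphi(n)$. By Proposition~\ref{p:central} applied to $H$, the Fitting subgroup $\prod_qO_q(H)$ is central in $H$. The Fitting subgroup of a finite soluble group contains its own centraliser, so $H$ is abelian.

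Choose a block $(\delta_1,\dots,\delta_k)$ of the original design. The class containing $\delta_i$ may be identified with $H/H_{\delta_i}$. This is an abelian group of squarefree order $n$, so it is isomorphic to $\Z_n$. Under these identifications, $\B$ is the image of the natural homomorphism $H\to\prod_iH/H_{\delta_i}$, and so is a subgroup of $\Z_n^k$.

If $k=t+1$, this subgroup is given by an equation $x_k=c_1x_1+\dots+c_tx_t$. Each $c_i$ is a unit, since $x_i$ is determined by the other coordinates. Replacing $x_i$ by $-c_ix_i$ for $i\leq t$ gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:loops}]
Let $L$ be a G-loop of cyclic order $n>1$. By Lemma~\ref{l:loop} and Theorem~\ref{t:designs}(b), $L$ is isotopic to $\Z_n$. Being a G-loop, it is isomorphic to $\Z_n$. All loops of order $1$ or $4$ are groups, and Proposition~\ref{p:exist} covers the remaining orders.
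\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:mols}]
By Theorem~\ref{t:designs}(b), the blocks of a block-transitive $\TD_2(s+2,n)$ are given by the values of $s+2$ linear forms on $\Z_n^2$. Any two of these forms define a bijection of $\Z_n^2$, so they are linearly independent modulo $p$. Hence $s+2\leq p+1$. The squares $(x,y)\mapsto x+ay$ with $1\leq a\leq p-1$ attain the bound, and the translations of $\Z_n^2$ act transitively on the blocks of their design.
\end{proof}

Theorem~\ref{t:designs}(a) fails if $n$ is only assumed to be odd, since the autotopism group of the addition table of $\Z_5^2$ contains ${\rm GL}_2(5)$. We do not know whether oddness is needed.

\begin{question}
If $n$ is even and squarefree, must a block-transitive group of autotopisms of a $\TD_2(3,n)$ be soluble?
\end{question}

\end{document}
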